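\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\sA}{\mathcal A}
\newcommand{\sZ}{\mathcal Z}
\newcommand{\sK}{\mathcal K}
\newcommand{\fS}{\mathfrak S}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\bi}{\mathbf i}
\newcommand{\bj}{\mathbf j}
\newcommand{\bk}{\mathbf k}
\newcommand{\bse}{\boldsymbol e}
\newcommand{\bM}{\mathbf M}
\newcommand{\Sh}{\mathbf{Sh}}
\newcommand{\bUn}{\ddot{\mathbf U}(n)}
\newcommand{\Un}{\ddot U(n)}
\newcommand{\Vn}{\ddot{\mathcal V}(n)}
\newcommand{\bVn}{\ddot{\boldsymbol{\mathcal V}}(n)}
\newcommand{\Sr}{\ddot{\mathcal S}(n,r)}
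\newcommand{\bSr}{\ddot{\boldsymbol{\mathcal S}}(n,r)}
\newcommand{\Hr}{\ddot{\mathcal H}(r)}
\newcommand{\Thr}{\Theta_\vartriangle(n,r)}
\newcommand{\Thpm}{\Theta_\vartriangle^\pm(n)}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\CT}{\operatorname{CT}}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\newcommand{\fac}[1]{[\![#1]\!]^!}
\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\ot}{\otimes}

\begin{document}
\title{BLM realization for the integral form of quantum toroidal $\gl_n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fu realized the Lusztig form of quantum $\gl_n$ inside a product of $q$-Schur algebras, and Du and Fu did the same for quantum affine $\gl_n$. We extend these theorems to quantum toroidal $\gl_n$ with trivial central charges, for all $n\geq1$, using double affine $q$-Schur algebras. In the finite, affine and toroidal cases we also characterize the integral form by its action, and we determine the kernel of the realization over an arbitrary commutative ring.
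\end{abstract}

\sloppy\maketitle

\section{Introduction}

Beilinson, Lusztig and MacPherson (BLM) \cite{BLM} reconstructed quantum $\gl_n$ over $\mathbb Q(v)$ from the $q$-Schur algebras $\mathcal S(n,r)$. Fu \cite{Fu1} made the construction integral. He proved that the Lusztig form $U(n)$ over $\sZ=\Z[v^{\pm1}]$ is isomorphic to the span $\mathcal V(n)$ of explicit elements $A(\delta,\la)$ of $\prod_r\mathcal S(n,r)$. Over a field in which $v$ has odd order $\ell$, he also realized the quotient of $U(n)$ by the elements $K_i^\ell-1$. His conjecture on the affine analogue $\mathcal V_\vartriangle(n)$ was proved by Du and Fu \cite{DF2}, building on \cite{DF1}: it is an algebra, isomorphic to the Lusztig form $U_\vartriangle(n)$ of the quantum loop algebra of $\gl_n$.

In this paper we treat quantum toroidal $\gl_n$ with trivial central charges, denoted by $\bUn$. It has a second parameter $p$, and we put $\sA=\sZ[p^{\pm1}]$. Inside the product of the double affine $q$-Schur algebras $\Sr$ we construct a free $\sA$-module $\Vn$ with an explicit basis $\{A(f,\delta,\la)\}$. The basis elements with $f=1$ are those of Fu and of Du and Fu. Our main result, Theorem \ref{main}, says that for every $n\geq1$ the module $\Vn$ is an algebra, isomorphic to an explicitly generated integral form $\Un$ of $\bUn$. It also says that, for a natural $(\Z/2)^n$-grading, $\Un$ is the largest graded submodule of $\bUn$ that maps into every $\Sr$. The same characterization holds for $U(n)$ and $U_\vartriangle(n)$. We use it in \ref{braid} to show that the modular symmetry of double affine Hecke algebras acts on $\Un$.

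Now let $\Bbbk$ be any commutative ring, and specialize $v$ to any unit $\varepsilon$ and $p$ to any unit. In Theorem \ref{ring} we give generators for the kernel of the specialized realization of each of $U(n)$, $U_\vartriangle(n)$ and $\Un$. The kernel is zero exactly when $\varepsilon^\ell-1$ is a non-zero-divisor for all odd $\ell$. For example, no quotient is needed over a field when $\varepsilon$ has even order. After adjoining $n$ central involutions to the Schur algebras, the whole specialized algebra is realized over every $\Bbbk$. Related realizations are known for Frobenius--Lusztig kernels \cite{Fu2} and for the hyperalgebra of the loop algebra \cite{Fu3}.

The action of the quantum toroidal algebra on double affine tensor space is due to Varagnolo and Vasserot \cite{VV}. For $n=1$ and over a field, the description of the algebra as a stable limit of spherical double affine Hecke algebras is due to Schiffmann and Vasserot \cite{SV}. See \cite{EKR} for a rational degeneration, and \cite{N3} for an integral shuffle algebra when $n=1$. We rely on Negu\c t's generation theorem for shuffle algebras \cite{N2}. The proofs in \cite{Fu1,DF2} rest on closed formulas for multiplication by all integral generators. Here we multiply only by generators of degree one, over the field of fractions, and then deduce integrality from a property of quantum integer-valued polynomials.

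Section 2 introduces the algebras, a basis of $\Sr$, the homomorphisms $\zeta_r$ and a triangular relation. The multiplication formulas are proved in \S3, and the realization theorems in \S4.

We write $q=v^2$ and $\F=\mathbb Q(v,p)$. Boldface indicates extension of scalars from $\sA$ to $\F$. We use the symmetric Gaussian binomials $\qb{m}{t}$, and we put $\fac m=\prod_{s=1}^m\frac{q^s-1}{q-1}$. Both notations extend to tuples by taking products. For $\al\in\N^n$ let $\sigma(\al)=\sum_i\al_i$, and let $\bse_1,\dots,\bse_n$ be the unit vectors. For a finite set $Y$ of variables, $\Sym(Y)$ is the ring of symmetric Laurent polynomials in $Y$ over $\sA$. Finally,
\[
\theta(z)=\frac{1-qz}{1-z},\qquad \theta(Y/Y')=\prod_{y\in Y,\,y'\in Y'}\theta(y/y').
\]

\section{Quantum toroidal $\gl_n$ and the double affine $q$-Schur algebra}

Fix $n\geq1$. For $\al\in\N^n$ take disjoint sets of variables $Z_1,\dots,Z_n$ with $|Z_h|=\al_h$, and define $Z_h$ for all $h\in\Z$ by $Z_{h+n}=pZ_h$. Put
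\[
P_\al=\bigotimes_{h=1}^n\Sym(Z_h),\qquad D_\al=\prod_{h=1}^n\ \prod_{z\in Z_h,\,z'\in Z_{h-1}}(1-qz/z').
\]
The space $\bigoplus_\al D_\al^{-1}\mathbf P_\al$ is an associative algebra under the Feigin--Odesskii shuffle product
\begin{equation}\label{shuffle}
(R\star R')(Z)=\sum_{Z=Z'\sqcup Z''}R(Z')R'(Z'')\prod_{h=1}^n\frac{\theta(Z'_h/Z''_h)}{\theta(Z'_h/Z''_{h-1})}.
\end{equation}
The sum runs over the decompositions of $Z_1,\dots,Z_n$ into subsets of the required sizes. For $f\in\mathbf P_\al$ let
\[
u_\al(f)=f\prod_{h=1}^n\theta(Z_h/Z_{h-1})^{-1}.
\]
Let $\Sh$ be the subalgebra generated by the $u_{\bse_h}(z^m)$ with $1\leq h\leq n$ and $m\in\Z$.

\begin{Prop}[Negu\c t]\label{negut}
All the elements $u_\al(f)$ lie in $\Sh$.
\end{Prop}
\begin{proof}
Consider a quiver with independent parameters $q_0$ and $t_e$, one for each arrow $e$. Give the symmetric Laurent polynomials the shuffle product with kernel
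\[
\Big(\frac{1-x/q_0}{1-x}\Big)^{\delta_{i,j}}\prod_{e:i\to j}(1-t_ex)\prod_{e:j\to i}(1-q_0x/t_e).
\]
By \cite[Theorem 1.2]{N2}, a polynomial lies in the subalgebra generated by one-variable polynomials if and only if it satisfies the wheel conditions. These require it to vanish whenever, for an arrow $e:i\to j$, three distinct variables satisfy $z_{ia}=q_0z_{jb}/t_e=q_0z_{ic}$ or $z_{ja}=t_ez_{ib}=q_0z_{jc}$.

Take the cyclic quiver with arrows $h\to h-1$, and take $q_0=q^{-1}$. Rescaling the variables of each colour changes the $t_e$ arbitrarily, subject to fixing their product. Also, membership in a linear span is unaffected by field extension. So the theorem holds over $\F$ with $t_e=p$ for the arrow $1\to n$ and $t_e=1$ for the others. The map $R\mapsto D_\al R$ turns \eqref{shuffle} into this product, up to monomial factors in the kernel. Such factors do not change the span of the products of one-variable Laurent monomials. Finally, $D_\al u_\al(f)=f\prod(1-z/z')$ vanishes as soon as $z_{jb}=t_ez_{ic}$ for some arrow $e:i\to j$ and some $b,c$. Each wheel contains such an equation.
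\end{proof}

Let $\mathbf U^0=\F[K_i^{\pm1},H_{i,m}\mid 1\leq i\leq n,\ 0\neq m\in\Z]$. Put $K_{n+1}=K_1$ and $H_{n+1,m}=p^mH_{1,m}$, and define
\begin{align*}
\Psi_h^+(z)&=K_h^2\exp\sum_{m>0}\frac{1-q^{-m}}{|m|}(H_{h,m}-q^mH_{h+1,m})z^{-m},\\
\Psi_h^-(z)&=K_{h+1}^2\exp\sum_{m<0}\frac{1-q^{-m}}{|m|}(H_{h,m}-q^mH_{h+1,m})z^{-m}.
\end{align*}
For $1\leq i,h\leq n$ let $c_{i,h}(m)=\delta_{i,h}-\delta_{i,h+1}-p^{-m}\delta_{i,1}\delta_{h,n}$. Let $\kappa=q-1$ if $n\geq2$, and $\kappa=(q-1)\theta(p)$ if $n=1$.

\begin{Def}\label{def}
The algebra $\bUn$ is generated over $\F$ by $\mathbf U^0$, a copy $\{R^+\}$ of $\Sh$ and a copy $\{R^-\}$ of $\Sh^{\rm op}$. With $E_{h,m}=u_{\bse_h}(z^m)^+$ and $F_{h,m}=u_{\bse_h}(z^m)^-$, the further relations are

(a) $K_iE_{h,m}=v^{c_{i,h}(0)}E_{h,m}K_i$ and $K_iF_{h,m}=v^{-c_{i,h}(0)}F_{h,m}K_i$;

(b) $[H_{i,m},E_{h,m'}]=c_{i,h}(m)E_{h,m+m'}$ and $[H_{i,m},F_{h,m'}]=-c_{i,h}(m)F_{h,m+m'}$;

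(c) $[E_{h,m},F_{h',m'}]=\delta_{h,h'}\,\kappa^{-1}\CT\big(z^{m+m'}(\Psi_h^+(z)-\Psi_h^-(z))\big)$,

\noindent where $\CT$ denotes the constant term in $z$.
\end{Def}

\begin{Rem}
This is the double shuffle algebra form of the quantum toroidal algebra of \cite{GKV}, with both central elements equal to $1$ and with Cartan part of type $\gl_n$. Up to rescaling, the Drinfeld generators are $E_{h,m}K_h^{-1}$, $F_{h,m}K_{h+1}^{-1}$ and $\Psi^\pm_hK_h^{-1}K_{h+1}^{-1}$. The equivalence with the presentation by quadratic and Serre relations is proved in \cite{N1}; see \cite{NSS} for relations covering all $n\geq 1$. For $n=1$ one gets the elliptic Hall algebra with a central unit $K_1$ adjoined. Only \ref{def} is used below.
\end{Rem}

We grade $\bUn$ by $(\Z/2)^n$, giving $K_i$ degree $\bse_i$ and giving $R^\pm$ and $H_{i,m}$ degree zero. The word \emph{homogeneous} always refers to this grading. The degree zero part $\mathbf U^{\rm ev}$ is generated by the $E_{h,m}$, $F_{h,m}$, $H_{i,m}$ and $K_i^{\pm2}$.

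For $\delta\in\Z^n$ and $\la\in\N^n$ put $K^\delta=\prod_iK_i^{\delta_i}$ and
\[
\qb{K}{\la}=\prod_{i=1}^n\qb{K_i}{\la_i},\qquad \qb{K_i}{t}=\prod_{s=1}^t\frac{K_iv^{1-s}-K_i^{-1}v^{s-1}}{v^s-v^{-s}}.
\]
Let $\sK$ be the $\sA$-span of all the $K^\delta\qb K\la$. Let $L$ be the polynomial ring over $\sA$ in the elements $\mathsf e_{i,m}$ ($m\neq0$) defined by
\[
1+\sum_{m>0}\mathsf e_{i,\pm m}(-z)^m=\exp\Big(-\sum_{m>0}H_{i,\pm m}z^m/m\Big).
\]
Put $U^0=L\ot\sK\subset\mathbf U^0$. Let $U^\pm$ be the $\sA$-subalgebra generated by the $u_\al(f)^\pm$ with $\al\in\N^n$ and $f\in P_\al$, which makes sense by \ref{negut}. We define $\Un$ to be the $\sA$-subalgebra generated by $U^+$, $U^0$ and $U^-$. For $n\geq2$ it contains the divided powers $E_{h,m}^t/\fac t=u_{t\bse_h}(\prod z^m)^+$, and likewise for $F_{h,m}$. The $u_\al(f)^\pm$ extend the semisimple generators used in \cite{DF2}.

We turn to the Schur algebras. For $r=0$ the Hecke and Schur algebras are $\sA$, so let $r\geq1$. Let $W$ be the group of bijections $w$ of $\Z$ with $w(a+r)=w(a)+r$. It is generated by $\pi:a\mapsto a+1$ and, if $r\geq2$, the simple reflections $s_a$. Let $P=\sA[X_1^{\pm1},\dots,X_r^{\pm1}]$, with field of fractions $Q$. Put $X_{a+r}=pX_a$ and $w(X_a)=X_{w(a)}$. With $\theta_{a,b}=\theta(X_b/X_a)$, the elements
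\[
T_a=q+\theta_{a+1,a}(s_a-1)=s_a\theta_{a,a+1}+\theta_{a,a+1}-1
\]
and $\pi^{\pm1}$ of $Q\rtimes W$ generate the extended affine Hecke algebra. It has the usual basis $\{T_w\}$, and $(T_a+1)(T_a-q)=0$. We have
\begin{equation}\label{bern}
fT_a-T_as_a(f)=(\theta_{a,a+1}-1)(f-s_a(f))\in P\qquad(f\in P).
\end{equation}
The algebra $\Hr=\bigoplus_wT_wP=\bigoplus_wPT_w$ is Cherednik's double affine Hecke algebra of $GL_r$ \cite{Ch}.

Products over pairs $(a,b)\in\Z^2$ are taken modulo translation by $(r,r)$. Induction on length gives, for the Bruhat order,
\begin{equation}\label{lead}
T_w\in w\prod_{a<b,\ w(a)>w(b)}\theta_{a,b}+\sum_{y<w}yQ.
\end{equation}
For a composition $\la$ of $r$ with Young subgroup $\fS_\la$, put $x_\la=\sum_{w\in\fS_\la}T_w$ and $\mathsf s_\la=\sum_{w\in\fS_\la}w$. Let $\theta_\la$ be the product of the $\theta_{a,b}$ with $a<b$ in the same block of $\la$. If $s_a\in\fS_\la$, then $(T_a-q)x_\la=0$, so $s_ax_\la=x_\la$. Comparing top terms by \eqref{lead} gives the well-known identities
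\begin{equation}\label{symm}
x_\la=\mathsf s_\la\theta_\la,\qquad \sum_{w\in\fS_\la}w(\theta_\la)=\fac\la,
\end{equation}
the second being the first applied to $1\in Q$. The \emph{double affine $q$-Schur algebra} is
\[
\Sr=\operatorname{End}_{\Hr}(\mathcal T),\qquad\mathcal T=\bigoplus_{\la\in\N^n,\ \sigma(\la)=r}x_\la\Hr.
\]

Let $I$ be the set of integer sequences $\bi=(i_a)_{a\in\Z}$ with $i_{a+r}=i_a+n$. We specify $\bi$ by $(i_1,\dots,i_r)$, and $W$ acts by $(\bi w)_a=i_{w(a)}$. Put $\bi_\la=(1^{\la_1},\dots,n^{\la_n})$. Each $\bi\in I$ is uniquely $\bi_\la d$ with $d$ minimal in $\fS_\la d$, and we put $\omega_\bi=x_\la T_d$. Then $\mathcal T=\bigoplus_\bi\omega_\bi P$, and
\begin{equation}\label{act}
\omega_\bi\pi=\omega_{\bi\pi},\qquad
\omega_\bi T_a=\begin{cases}\omega_{\bi s_a}&\text{if }i_a<i_{a+1},\\ q\omega_\bi&\text{if }i_a=i_{a+1},\\ q\omega_{\bi s_a}+(q-1)\omega_\bi&\text{if }i_a>i_{a+1}.\end{cases}
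\end{equation}
By \eqref{symm}, the elements $\eta_{\bi_\la w}=\mathsf s_\la w$ form a second $Q$-basis of $\mathcal T\ot_PQ$. For $\phi\in\bSr$ write $\phi(\eta_\bj)=\sum_\bi\eta_\bi\,\phi(\bi,\bj)$. This embeds $\bSr$ in the algebra of column-finite $I\times I$ matrices over $Q$. The entries satisfy $\phi(\bi w,\bj w)=w^{-1}(\phi(\bi,\bj))$.

For a pair $(\bi,\bj)$ put
\[
X^\bj_l=\{X_a\mid j_a=l\},\qquad X_{k,l}=X_k^\bi\cap X_l^\bj,\qquad
\Delta(\bi,\bj)=\prod_{j_a<j_b,\ i_a\geq i_b}\theta_{a,b}.
\]
Suppose that $\bi^0,\dots,\bi^t\in I$, and that for all $a,b$ the difference $i^s_a-i^s_b$ is monotone in $s$. Then it is clear that
\begin{equation}\label{mono}
\Delta(\bi^t,\bi^0)=\Delta(\bi^t,\bi^{t-1})\cdots\Delta(\bi^1,\bi^0).
\end{equation}

The \emph{type} of $(\bi,\bj)$ is the matrix $A=(a_{k,l})_{k,l\in\Z}$ with $a_{k,l}=|X_{k,l}|$. Types classify the $W$-orbits of pairs. They form the set $\Thr$ of matrices over $\N$ with $a_{k+n,l+n}=a_{k,l}$ and $\sigma(A):=\sum_{k\in\Z,\,1\leq l\leq n}a_{k,l}=r$. Let $\Thpm$ consist of the matrices in $\bigcup_r\Thr$ with zero diagonal. Put
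\[
P_A=\bigotimes_{k\in\Z,\,1\leq l\leq n}\Sym(X_{k,l}),\qquad \|A\|=\sum_{a=1}^r(i_a-j_a)^2.
\]
An element of $P_A$ can be evaluated at every pair of type $A$. The norm $\|A\|$ does not depend on the diagonal of $A$.

Each type $A$ has a unique representative $(\bi,\bi_\mu)$ with $\bi$ weakly increasing on each block of $\mu$. The stabilizer of $\bi$ in $\fS_\mu$ is a Young subgroup $\fS_\nu$, and $P_A=P^{\fS_\nu}$. The next result is a double affine version of a familiar basis of affine $q$-Schur algebras; compare \cite{MS}.

\begin{Prop}\label{basis}
$(1)$ For $f\in P_A$ there is an element $e_{A,f}\in\Sr$ that sends $x_\mu$ to $\omega_\bi fx_\mu/\fac\nu$ and kills the other summands of $\mathcal T$. The resulting map $\bigoplus_{A\in\Thr}P_A\to\Sr$ is bijective.

$(2)$ At pairs of type $A$, the entry of $e_{A,f}$ is $f\Delta$. At pairs of type $B\neq A$, it is zero unless $\|B\|<\|A\|$.

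$(3)$ If $A$ is upper or lower bidiagonal, then all entries of $e_{A,f}$ at types $B\neq A$ are zero.
\end{Prop}
\begin{proof}
(1) Call $y$ invariant if $yT_a=qy$ for all $s_a\in\fS_\mu$. Homomorphisms $x_\mu\Hr\to\mathcal T$ correspond to invariant elements of $\mathcal T$. Let $\mathcal H_\mu=\bigoplus_{w\in\fS_\mu}PT_w$. By \eqref{act}, $\mathcal T$ is the direct sum of the modules $\omega_\bi\mathcal H_\mu\cong x_\nu\mathcal H_\mu$, where $\bi$ runs over the representatives above. The invariant elements of $\mathcal H_\mu$ are the $fx_\mu$ with $f\in P$. Such an element lies in $x_\nu\mathcal H_\mu$ if and only if
\[
0=(T_a-q)fx_\mu=\theta_{a+1,a}(s_a(f)-f)x_\mu\qquad\text{for all }s_a\in\fS_\nu.
\]
This says that $f\in P_A$.

(2) Write $\bi=\bi_\la d$ and $\bj=\bi_\mu$, so that $d$ is minimal in $\fS_\la d\fS_\mu$. By \eqref{lead} and \eqref{symm},
\[
e_{A,f}(\eta_\bj)=\omega_\bi f\mathsf s_\mu/\fac\nu,\qquad
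\omega_\bi\in\eta_\bi\theta_\nu\Delta(\bi,\bj)+\sum_{y<d}\eta_{\bi_\la y}Q.
\]
No $y<d$ lies in the double coset of $d$. So the coefficient of $\eta_\bi$ in $e_{A,f}(\eta_\bj)$ is $f\Delta(\bi,\bj)$, by the second identity in \eqref{symm}.

Any other nonzero entry has the type $B$ of some $(\bi_\la y,\bj)$ with $y<d$. The sequence $\bi_\la y$ is reached from $\bi$ by successive periodic exchanges of entries $i'_a\geq i'_b$ with $a<b$. Such an exchange lowers the norm by $2(i'_a-i'_b)(j_b-j_a)\geq0$, and it preserves the type when this number is zero. Since $B\neq A$, we get $\|B\|<\|A\|$.

(3) The exchanges preserve $\sum_{a=1}^r(i_a-j_a)$. Hence $\|B\|\geq|\sum_a(i_a-j_a)|$, and the right-hand side equals $\|A\|$ when $A$ is bidiagonal.
\end{proof}

The $e_{A,1}$ form the standard basis of the affine $q$-Schur algebra $\mathcal S_\vartriangle(n,r)$. Thus $\mathcal S(n,r)\subset\mathcal S_\vartriangle(n,r)\subset\Sr$. Following \cite{BLM}, put $[A;f]=v^{-d_A}e_{A,f}$, where $d_A$ is the number of factors of $\Delta$ at a pair of type $A$.

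For $\al\in\N^n$ let $S_\al\in\Thpm$ have $(h,h+1)$ entry $\al_h$ for $1\leq h\leq n$, and zeros off the superdiagonal. We identify $P_\al$ with $P_{S_\al}$ by $Z_h=X_{h,h+1}$. We identify it with $P_{{}^tS_\al}$ by $Z_h=X_{h+1,h}$.

The following is a form of the toroidal Schur duality map of \cite{VV}. We give a proof, using the residue calculation familiar from \cite{GV}, because we need its matrix entries for all $n$.

\begin{Prop}\label{zeta}
There is an algebra homomorphism $\zeta_r:\bUn\to\bSr$ with the following properties. The matrices $\zeta_r(K_i)$ and $\zeta_r(H_{i,m})$ are diagonal, with entries $v^{|X_i^\bj|}$ and $\sum_{x\in X_i^\bj}x^m$ at $(\bj,\bj)$. Moreover
\[
\zeta_r(u_\al(f)^+)=\sum_\mu e_{S_\al+\diag(\mu),f},\qquad \zeta_r(u_\al(f)^-)=\sum_\mu e_{{}^tS_\al+\diag(\mu),f},
\]
where $\mu\in\N^n$ and $\sigma(\mu)=r-\sigma(\al)$.
\end{Prop}
\begin{proof}
Order $I$ componentwise. For $R\in D_\al^{-1}\mathbf P_\al$ define matrices $R^\pm$ by
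\begin{equation}\label{entries}
\begin{aligned}
R^+(\bi,\bj)&=R(Z)\prod_{h=1}^n\theta(Z_h/X_h^\bj)&&\text{for }\bi\leq\bj,\quad Z_h=\{X_a\mid i_a\leq h<j_a\},\\
R^-(\bi,\bj)&=R(Z)\prod_{h=1}^n\theta(X_{h+1}^\bj/Z_h)&&\text{for }\bi\geq\bj,\quad Z_h=\{X_a\mid j_a\leq h<i_a\},
\end{aligned}
\end{equation}
provided that $|Z_h|=\al_h$ for all $h$. All other entries are zero. The $X_a$ are distinct and no ratio of them is $q^{\pm1}$. So these expressions, and all the terms of \eqref{shuffle}, can be evaluated.

Let $\bi\leq\bk\leq\bj$, and let $Z'$ and $Z''$ be attached to $(\bi,\bk)$ and $(\bk,\bj)$. We have $X_h^\bk\sqcup Z''_{h-1}=X_h^\bj\sqcup Z_h''$. Hence $R^+(\bi,\bk)R'^+(\bk,\bj)$ is the term of $(R\star R')^+(\bi,\bj)$ indexed by $Z'\sqcup Z''$. A decomposition of $Z$ that does not come from any $\bk$ has $Z'_h\cap Z''_{h-1}\neq\emptyset$ for some $h$. Its term is zero, since $1/\theta$ vanishes at $1$. Thus $R^+R'^+=(R\star R')^+$.

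For $\bj\leq\bk\leq\bi$ we have $X^\bk_{h+1}\sqcup Z''_{h+1}=X^\bj_{h+1}\sqcup Z''_h$. The same argument then gives $R^-R'^-=(R'\star R)^-$.

If $|i_a-j_a|\geq2$ for some $a$, then some $Z_h$ meets $Z_{h-1}$, and $u_\al(f)(Z)=0$. Otherwise the entries of $u_\al(f)^+$ and $u_\al(f)^-$ in \eqref{entries} are $f\prod_h\theta(Z_h/X_{h,h})$ and $f\prod_h\theta(X_{h+1,h+1}/Z_h)$. Both equal $f\Delta$. By \ref{basis}, these matrices are the stated elements of $\bSr$.

Relations (a) and (b) are immediate from the entries. For (c), an off-diagonal entry of $E_{h,m}F_{h',m'}$ or of $F_{h',m'}E_{h,m}$ arises by lowering some $j_a=h+1$ and raising some $j_b=h'$, where $a\not\equiv b\pmod r$. By \eqref{mono}, it equals $X_a^mX_b^{m'}\Delta(\bi,\bj)$ in both orders. Diagonal entries occur only if $h=h'$. In that case the entry of the commutator at $(\bj,\bj)$ is
\[
\Big(\sum_{j_a=h}-\sum_{j_a=h+1}\Big)X_a^{m+m'}\prod_{j_b=h,\ b\not\equiv a}\theta(X_a/X_b)\prod_{j_b=h+1,\ b\not\equiv a}\theta(X_b/X_a).
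\]
Put $\Psi(z)=\theta(z/X_h^\bj)\theta(X^\bj_{h+1}/z)$. Then $\kappa$ times this entry is the sum of the residues of $z^{m+m'}\Psi(z)\,dz/z$ away from $0$ and $\infty$. (For $n=1$, the index $b=a\pm r$ supplies the factor $\theta(p)$.) The expansions of $\Psi$ at $\infty$ and $0$ are the entries of $\Psi_h^+$ and $\Psi_h^-$. So (c) is the residue theorem.
\end{proof}

Put $\zeta=(\zeta_r)_{r\geq0}:\bUn\to\prod_r\bSr$. The last result of this section adapts the triangular relation of \cite{BLM,DF1}.

\begin{Prop}\label{tri}
Let $A\in\Thpm$ and $f\in P_A$. There is $u\in U^+U^-$ with the following property for all $r$. At a pair of type $B$ with $\|B\|\geq\|A\|$, the entry of $\zeta_r(u)$ is $f\Delta$ if $B-A$ is diagonal, and is zero otherwise.
\end{Prop}
\begin{proof}
For $s\geq1$ put $\al^s_h=\sum_{k\leq h}a_{k,h+s}$ and $\beta^s_h=\sum_{k>h}a_{k,h+1-s}$. Choose $t$ so that these vanish for $s>t$. For $f_s\in P_{\al^s}$ and $f'_s\in P_{\beta^s}$ consider
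\[
u=u_{\al^t}(f_t)^+\cdots u_{\al^1}(f_1)^+\;u_{\beta^t}(f'_t)^-\cdots u_{\beta^1}(f_1')^-.
\]
An entry $\zeta_r(u)(\bi,\bj)$ is a sum over paths from $\bj$ to $\bi$. A path successively raises by one the entries indexed by sets $J_1',\dots,J_t'\subset\Z/r$, and then lowers by one those indexed by $J_1,\dots,J_t$. Here $|J'_s|=\sigma(\beta^s)$ and $|J_s|=\sigma(\al^s)$. Let $a$ lie in $c_a$ of the sets $J_s$ and in $c_a'$ of the sets $J_s'$. Then
\begin{align*}
\|B\|=\sum_a(c_a-c_a')^2&\leq\sum_a(c_a^2+c_a'^2)=\sum_{s,s'}\big(|J_s\cap J_{s'}|+|J'_s\cap J'_{s'}|\big)\\
&\leq\sum_{s,s'}\big(|J_{\max(s,s')}|+|J'_{\max(s,s')}|\big)=\|A\|.
\end{align*}
Equality means that $J_1\supset J_2\supset\cdots$, that $J_1'\supset J_2'\supset\cdots$, and that $J_1\cap J_1'=\emptyset$. In that case the definition of $\al^s$ and $\beta^s$ forces $B-A$ to be diagonal. Conversely, each pair of such a type is joined by exactly one such path, and \eqref{mono} applies to it. The entry is therefore $\Delta\prod_sf_sf'_s$, where $f_s$ is evaluated on the sets $\bigcup_{k\leq l-s}X_{k,l}$ and $f_s'$ on the sets $\bigcup_{k\geq l+s}X_{k,l}$.

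For $Y'\subset Y$, the elementary symmetric functions of $(Y\setminus Y')^{\pm1}$ are integer polynomials in those of $Y^{\pm1}$ and $Y'^{\pm1}$. Hence the products $\prod_sf_sf_s'$ span $P_A$, and a linear combination of the elements $u$ has the required property.
\end{proof}

\section{The multiplication formulas for double affine $q$-Schur algebras}

Let $A\in\Thpm$, $f\in\mathbf P_A\ot\mathbf U^0$ and $\mu\in\N^n$. Substituting $K_l=v^{\mu_l}$ and $H_{l,m}=\sum_{x\in X_{l,l}}x^m$ in $f$ gives an element $f_\mu\in\mathbf P_{A+\diag(\mu)}$. We put
\[
A\langle f\rangle=\sum_{\mu\in\N^n}e_{A+\diag(\mu),f_\mu}\in\prod_{r\geq0}\bSr.
\]
Let $\bM$ be the span of the $A\langle f\rangle$ with $f$ of degree zero, that is, with only even powers of each $K_l$. The aim of this section is to prove that $\bM\,\zeta(\mathbf U^{\rm ev})\subset\bM$.

Let $\rho_A$ be the $\mathbf P_A$-algebra automorphism of $\mathbf P_A\ot\mathbf U^0$ given by
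\[
K_l\mapsto v^{\sum_ka_{k,l}}K_l,\qquad H_{l,m}\mapsto H_{l,m}+\sum_{k\neq l}\ \sum_{x\in X_{k,l}}x^m.
\]
Since $P^{\fS_\mu}$ commutes with $x_\mu$, the definition of $e_{A,f}$ gives
\begin{equation}\label{cartan}
A\langle f\rangle\,\zeta(g)=A\langle f\rho_A(g)\rangle\quad(g\in\mathbf U^0),\qquad
\zeta(K_i)\,A\langle f\rangle=v^{\sum_la_{i,l}}A\langle fK_i\rangle.
\end{equation}

To treat the other generators we work with one column of $A$ at a time. Let $\Omega=\bigoplus_{k\in\Z}\Omega_k$, where $\Omega_k=\omega_k\F[X^{\pm1}]$. Identify $\mathcal T\ot\F$ with $\Omega^{\ot r}$ by sending $\omega_\bi\prod_aX_a^{m_a}$ to $\bigotimes_a\omega_{i_a}X^{m_a}$. By \eqref{bern} and \eqref{act}, for $1\leq a<r$ the element $T_a$ acts on the factors $a$ and $a+1$ through one fixed operator $T$ on $\Omega^{\ot2}$. Also
\begin{equation}\label{rot}
(u_1\ot\cdots\ot u_r)\pi=u_2\ot\cdots\ot u_r\ot\varpi(u_1),\qquad\varpi(\omega_kX^m)=p^{-m}\omega_{k+n}X^m.
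\end{equation}

Let $\Gamma^r=\{g\in\Omega^{\ot r}\mid gT_a=qg\text{ for }1\leq a<r\}$, and write $x_r=x_{(r)}$. The product
\[
g*g'=\frac{(g\ot g')\,x_{r+r'}}{\fac r\,\fac{r'}}\qquad(g\in\Gamma^r,\ g'\in\Gamma^{r'})
\]
makes $\Gamma=\bigoplus_r\Gamma^r$ and $\widehat\Gamma=\prod_r\Gamma^r$ associative algebras. Let $\Gamma_{<l}$, $\Gamma_l$ and $\Gamma_{>l}$ be the subalgebras of $\Gamma$ that involve only the $\Omega_k$ with $k<l$, $k=l$ and $k>l$ respectively. We have $u_1*\cdots*u_r=(u_1\ot\cdots\ot u_r)x_r$. So each of these algebras, and $\Gamma$ itself, is generated by the $\Omega_k$ that it contains. If $f=\prod f_{k,l}$ with $f_{k,l}\in\Sym(X_{k,l})$, then
\begin{equation}\label{columns}
e_{A,f}(x_\mu)=\bigotimes_{l=1}^n\Big(\cdots*\omega_k^{\ot a_{k,l}}f_{k,l}*\omega_{k+1}^{\ot a_{k+1,l}}f_{k+1,l}*\cdots\Big).
\end{equation}
Applying \ref{basis}(1) with $\mu=(r,0,\dots,0)$, we see that the ordered products in one column span $\Gamma$. In particular $\Gamma=\Gamma_{<l}*\Gamma_l*\Gamma_{>l}$.

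Let $\mathbf C=\F[K^{\pm2},H_m\mid m\neq0]$. For $c\in\mathbf C$ and a finite set $Y$ of variables, let $c(Y)$ be the value of $c$ at $K^2=q^{|Y|}$ and $H_m=\sum_{y\in Y}y^m$. Put
\[
C_l=\big\{\big(\omega_l^{\ot r}c(X_1,\dots,X_r)\big)_{r\geq0}\ \big|\ c\in\mathbf C\big\},\qquad G_l=\Gamma_{<l}*C_l*\Gamma_{>l}\subset\widehat\Gamma.
\]
Both spaces are stable under multiplying the $r$th component by $q^{\pm r}$. We identify $\phi\in\prod_r\bSr$ with the family $(\phi(x_\mu))_{\mu\in\N^n}$. Then \eqref{columns} says that
\begin{equation}\label{factor}
\bM=G_1\ot\cdots\ot G_n.
\end{equation}
Here and below, tensor products are algebraic, so all sums of tensors are finite.

For $g=(g_r)\in\widehat\Gamma$, let $\partial g$ be the family $(g_{r+1})_{r\geq0}$ viewed in $\prod_r(\Gamma^r\ot\Omega)$. Let $\partial'g$ be the same family viewed in $\prod_r(\Omega\ot\Gamma^r)$. Adding a variable $X$ to $Y$ replaces $K^2$ by $qK^2$ and $H_m$ by $H_m+X^m$. Hence
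\begin{equation}\label{dC}
\partial C_l\subset C_l\ot\Omega_l,\qquad\partial'C_l\subset\Omega_l\ot C_l.
\end{equation}

\begin{Lem}\label{merge}
$(1)$ $\Omega_l*C_l\subset C_l$ and $C_l*\Omega_l\subset C_l$.

$(2)$ $\Omega_k*C_l=C_l*\Omega_k$ for $k\neq l$.

$(3)$ $G_l=\Gamma*C_l=C_l*\Gamma$. In particular $\Omega*G_l\subset G_l$ and $G_l*\Omega\subset G_l$.
\end{Lem}
\begin{proof}
Let $g\in C_l$ correspond to $c\in\mathbf C$, and write $Y=\{X_1,\dots,X_r\}$.

(1) By \eqref{symm}, $\omega_l^{\ot r}fx_r=\omega_l^{\ot r}\sum_{w\in\fS_r}w(f\theta_{(r)})$. So the $r$th component of $\omega_lX^m*g$ is $\omega_l^{\ot r}$ times
\[
\sum_{a=1}^rX_a^m\,c(Y\setminus\{X_a\})\prod_{b\neq a}\theta(X_b/X_a).
\]
We have $c(Y\setminus\{X_a\})=\sum_sc_s(Y)X_a^s$, a finite sum with $c_s\in\mathbf C$ independent of $r$. So we may assume that $c=1$. By the residue theorem, $1-q$ times the displayed sum is then the difference of the constant terms of $z^m\theta(Y/z)$ at $\infty$ and at $0$. Both constant terms are the values at $Y$ of fixed elements of $\mathbf C$. For $g*\omega_lX^m$ use $\theta(z/Y)$ instead.

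(2) Let $\xi_r=\sum_{a=1}^r\omega_l^{\ot(a-1)}\ot\omega_k\ot\omega_l^{\ot(r-a)}$, and define $\mathsf d(\omega_l^{\ot r}f)=\xi_rf$. This is a derivation from the tensor algebra of $\Omega_l$ to that of $\Omega$. By \eqref{act} we have $\xi_rT_a=q\xi_r$, so $\mathsf d$ commutes with the $T_a$ by \eqref{bern}. Hence $\mathsf d$ is also a derivation for $*$.

Write $\partial g=\sum g'\ot u'$ as in \eqref{dC}. Since $c(Y)$ commutes with $x_r$, the $r$th component of $\sum g'*\mathsf du'$ is
\[
(\omega_l^{\ot(r-1)}\ot\omega_k)\,x_r\,c(Y)/\fac{r-1}.
\]
By \eqref{act}, this equals $\mathsf dg_r$ if $k>l$, and $q^{r-1}\mathsf dg_r$ if $k<l$. The factor $q^{r-1}$ can be absorbed in $g'$, so $\mathsf dC_l\subset C_l*\Omega_k$. Using $\partial'$ in the same way, we get $\mathsf dC_l\subset\Omega_k*C_l$. For $u\in\Omega_l$, part (1) now gives
\begin{align*}
\mathsf du*g&=\mathsf d(u*g)-u*\mathsf dg\in C_l*\Omega_k,\\
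g*\mathsf du&=\mathsf d(g*u)-\mathsf dg*u\in\Omega_k*C_l.
\end{align*}
Since $\mathsf d\Omega_l=\Omega_k$, this proves (2).

(3) Parts (1) and (2) give $\Gamma*C_l=C_l*\Gamma$. They also give
\[
\Gamma*C_l=\Gamma_{<l}*\Gamma_l*\Gamma_{>l}*C_l=\Gamma_{<l}*\Gamma_l*C_l*\Gamma_{>l}=G_l.\qedhere
\]
\end{proof}

\begin{Lem}\label{split}
$(1)$ $\partial G_l\subset G_l\ot\Omega$ and $\partial'G_l\subset\Omega\ot G_l$.

$(2)$ For $g\in G_l$, $u\in\Omega$ and $\epsilon=\pm1$ we have
\[
\big((g_r\ot u)T_r^\epsilon\cdots T_1^\epsilon\big)_r\in\Omega\ot G_l,\qquad
\big((u\ot g_r)T_1^\epsilon\cdots T_r^\epsilon\big)_r\in G_l\ot\Omega.
\]
\end{Lem}
\begin{proof}
We prove the first assertion of each part. The second has the same proof with left and right exchanged. Coset decomposition in $\fS_{r+1}$ gives
\begin{equation}\label{coset}
\begin{aligned}
g_r*u&=(g_r\ot u)(1+T_r+T_rT_{r-1}+\cdots+T_r\cdots T_1)\\
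&=q^r(g_r\ot u)(1+T_r^{-1}+\cdots+T_r^{-1}\cdots T_1^{-1}).
\end{aligned}
\end{equation}
The second line holds because the bar involution of the finite Hecke algebra sends $x_r$ to $q^{-r(r-1)/2}x_r$.

(1) Suppose that $g\in G_l$ and $\partial g=\sum g'\ot u'\in G_l\ot\Omega$. Write $(u'\ot u)T=\sum u''\ot u'''$. The first line of \eqref{coset} gives
\[
\partial(g*u)=g\ot u+\sum(g'*u'')\ot u''',
\]
which lies in $G_l\ot\Omega$ by \ref{merge}(3). Since $G_l=C_l*\Gamma$, the claim follows from \eqref{dC} by induction on the number of factors from $\Omega$.

(2) By (1) we may write $\partial'g=\sum u'\ot g'\in\Omega\ot G_l$. In each line of \eqref{coset}, only the last term acts on the first tensor factor. Therefore
\begin{align*}
\big((g_r\ot u)T_r\cdots T_1\big)_r&=\partial'(g*u)-\sum u'\ot(g'*u),\\
\big(q^r(g_r\ot u)T_r^{-1}\cdots T_1^{-1}\big)_r&=\partial'(g*u)-q\sum u'\ot(g'*u).
\end{align*}
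Both right-hand sides lie in $\Omega\ot G_l$.
\end{proof}

\begin{Prop}\label{closed}
We have $\bM\,\zeta(\mathbf U^{\rm ev})\subset\bM$. In particular $\zeta(\mathbf U^{\rm ev})\subset\bM$.
\end{Prop}
\begin{proof}
The generators $K_i^{\pm2}$ and $H_{i,m}$ are covered by \eqref{cartan}. Let $\mu\in\N^n$, $r=\sigma(\mu)+1$ and $a=\mu_1+\cdots+\mu_h+1$. Put $\bse_{n+1}=\bse_1$, $\pi_n=\pi$, and $\pi_h=1$ for $h<n$. By \ref{basis} and \ref{zeta},
\begin{equation}\label{EF}
\begin{aligned}
\zeta_r(E_{h,m})(x_{\mu+\bse_{h+1}})&=x_{\mu+\bse_h}\,X_a^m\pi_h^{-1}\,x_{\mu+\bse_{h+1}}/\fac\mu,\\
\zeta_r(F_{h,m})(x_{\mu+\bse_h})&=x_{\mu+\bse_{h+1}}\,\pi_hX_a^m\,x_{\mu+\bse_h}/\fac\mu,
\end{aligned}
\end{equation}
and the remaining $x_\la$ are killed. Let $\phi=g_1\ot\cdots\ot g_n$ as in \eqref{factor}. For $h<n$, right multiplication of $\phi$ by $\zeta(E_{h,m})$ or $\zeta(F_{h,m})$ thus replaces $g_h\ot g_{h+1}$ by, respectively,
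\begin{align*}
&\sum g'\ot(u'X^m*g_{h+1}),&&\text{where }\partial g_h=\sum g'\ot u',\\
&\sum(g_h*u'X^m)\ot g',&&\text{where }\partial'g_{h+1}=\sum u'\ot g'.
\end{align*}
For $h=n$ we use \eqref{rot}. Multiplication by $\zeta(E_{n,m})$ detaches $u'$ from the last factor by $\partial$, and then multiplies the first factor on the left by $\varpi^{-1}(u'X^m)$. Multiplication by $\zeta(F_{n,m})$ detaches $u'$ from the first factor by $\partial'$, and then multiplies the last factor on the right by $\varpi(u')X^m$. This description is also valid for $n=1$. By \ref{merge}(3) and \ref{split}(1), all these operations preserve $G_1\ot\cdots\ot G_n$. Finally, $1=0\langle1\rangle\in\bM$.
\end{proof}

\section{Realization of $\Un$ and of its specializations}

For $A\in\Thpm$, $f\in P_A\ot L$, $\delta\in\Z^n$ and $\la\in\N^n$ define
\[
A(f,\delta,\la)=\sum_{\mu\in\N^n}v^{\mu\cdot\delta}\qb\mu\la[A+\diag(\mu);f_\mu]\in\prod_{r\geq0}\Sr.
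\]
Let $\Vn$ be the $\sA$-span of these elements, and let $\bVn$ be their $\F$-span. The element $A(1,\delta,\la)$ is the $A(\delta,\la)$ of \cite{Fu1,DF2}.

No factor of $\Delta$ involves two indices with $i_a=j_a$ and $i_b=j_b$. So $d_{A+\diag(\mu)}=d_A+\gamma_A\cdot\mu$ for some $\gamma_A\in\Z^n$, and
\begin{equation}\label{norm}
A(f,\delta,\la)=v^{-d_A}A\Big\langle fK^{\delta-\gamma_A}\qb K\la\Big\rangle,\qquad \Vn=\sum_AA\langle P_A\ot U^0\rangle.
\end{equation}

We begin with the Cartan part. For $c\in\F[K_1^{\pm1},\dots,K_n^{\pm1}]$ and $\mu\in\Z^n$, let $c(\mu)$ be the value of $c$ at $K_i=v^{\mu_i}$. We write $\mu\gg0$ to mean that all $\mu_i$ are sufficiently large. The basis in the next lemma is Lusztig's \cite{Lu}. For the link with integer-valued polynomials see \cite{DL,HH}.

\begin{Lem}\label{zero}
$(1)$ The elements $K^\delta\qb K\la$ with $\delta\in\{0,1\}^n$ and $\la\in\N^n$ form an $\sA$-basis of $\sK$ and an $\F$-basis of $\F[K_1^{\pm1},\dots,K_n^{\pm1}]$.

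$(2)$ A homogeneous $c$ lies in $\sK$ if and only if $c(\mu)\in\sA$ for $\mu\gg0$. In that case $c(\mu)\in\sA$ for all $\mu\in\Z^n$. Thus $\sK$ is a graded ring, stable under the substitutions $K_i\mapsto v^{\pm1}K_i$.

$(3)$ Let $\Bbbk$ be a commutative $\sA$-algebra and let $c\in\sK\ot\Bbbk$. If $c(\mu)=0$ for $\mu\gg0$, then $c(\mu)=0$ for all $\mu$. If moreover $c$ is homogeneous, then $c=0$.
\end{Lem}
\begin{proof}
In one variable, $K^\delta\qb Kt$ involves the exponents $\delta-t,\delta-t+2,\dots,\delta+t$, and its two extreme coefficients are nonzero. Fix the parity of $\delta+t$, with $\delta\in\{0,1\}$. Each increase of $t$ by one then adds exactly one exponent, and all exponents of that parity are reached. Taking products, we get the $\F$-basis in (1). In each degree it has exactly one element for each $\la$.

The value of that element at $\mu\in\N^n$ lies in $\sA$. It is zero unless $\mu\geq\la$, and it is a unit if $\mu=\la$. By induction on $\la$, a homogeneous $c$ with $c(\N^n)\subset\sA$ has all its coefficients in $\sA$. In the same way, a homogeneous element of $\sK\ot\Bbbk$ that vanishes on $\N^n$ is zero.

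Finally, as a function of $\mu_i$, each $c(\mu)$ satisfies a linear recurrence with characteristic polynomial $\prod_{j=-t}^t(z-v^j)$ for some $t$. The extreme coefficients of this polynomial are units. So both integrality and vanishing extend from $\mu\gg0$ to all of $\Z^n$. The three assertions follow.
\end{proof}

It follows that $\rho_A$ restricts to a graded automorphism of $P_A\ot U^0$. Indeed, it preserves $\sK$, and it multiplies each series $1+\sum_{m>0}\mathsf e_{l,\pm m}z^m$ by a unit of $P_A[[z]]$.

Let $\mathfrak B_A$ be the basis of $P_A\ot L$ that consists of the products of monomial symmetric functions in the $X_{k,l}$ with monomials in the $\mathsf e_{i,m}$.

\begin{Lem}\label{Vbasis}
$(1)$ Given finitely many $f\in\mathfrak B_A$, the $f_\mu$ are distinct members of an $\sA$-basis of $P_{A+\diag(\mu)}$ for $\mu\gg0$.

$(2)$ The map $\bigoplus_A\mathbf P_A\ot\mathbf U^0\to\bVn$, $f\mapsto A\langle f\rangle$, is bijective. The set
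\[
\{A(f,\delta,\la)\mid A\in\Thpm,\ f\in\mathfrak B_A,\ \delta\in\{0,1\}^n,\ \la\in\N^n\}
\]
is an $\sA$-basis of $\Vn$.

$(3)$ $\bM\cap\Vn=\bM\cap\prod_r\Sr$.
\end{Lem}
\begin{proof}
(1) If $|Y|=s$, then $\Sym(Y)=\sA[\mathsf e_1,\dots,\mathsf e_{s-1},\mathsf e_s^{\pm1}]$ in terms of the elementary symmetric functions, and $\mathsf e_m(Y^{-1})=\mathsf e_{s-m}/\mathsf e_s$. For $s>2t$, distinct monomials in the $\mathsf e_m(Y^{\pm1})$ with $m\leq t$ are therefore distinct monomials in these generators.

(2), (3) Consider a finite sum $\phi=\sum_{A,\,f\in\mathfrak B_A}A\langle fc_{A,f}\rangle$, where the $c_{A,f}$ are Laurent polynomials in the $K_i$. If $\phi=0$, then (1) and \ref{basis}(1) give $c_{A,f}(\mu)=0$ for $\mu\gg0$, so $c_{A,f}=0$. Together with \eqref{norm} and \ref{zero}, this proves (2). If $\phi\in\prod_r\Sr$, the same argument gives $c_{A,f}(\mu)\in\sA$ for $\mu\gg0$. For $\phi\in\bM$ the $c_{A,f}$ are homogeneous, so they lie in $\sK$ by \ref{zero}(2).
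\end{proof}

We grade $\bVn$ by giving $A\langle f\rangle$ the degree of $f$. Its degree zero part is $\bM$.

\begin{Prop}\label{algebra}
The map $\zeta$ sends $\bUn$ onto $\bVn$ and preserves the gradings. Moreover $\Vn$ is an $\sA$-subalgebra of $\prod_r\Sr$, and $\Vn=\zeta(\Un)=\zeta(U^+U^-U^0)$.
\end{Prop}
\begin{proof}
Let $f\in P_A\ot U^0$ have degree zero. Write $\rho_A^{-1}(f)=\sum_sf_s\ot g_s$, with $f_s\in P_A$ and with $g_s\in U^0$ of degree zero. Choose $u_s$ for $f_s$ as in \ref{tri}, and put $u=\sum_su_sg_s$. By \ref{closed} we have
\begin{equation}\label{tri2}
\zeta(u)=A\langle f\rangle+\sum_BB\langle f^B\rangle,
\end{equation}
a finite sum in which the $f^B$ are nonzero of degree zero. By \ref{basis}(2) and \ref{tri}, the entries of $\zeta(u)-A\langle f\rangle$ vanish at all types of norm at least $\|A\|$. If $B$ has maximal norm in the sum, then the entry at type $B+\diag(\mu)$ is $f^B_\mu\Delta$, which is nonzero for some $\mu$. Hence $\|B\|<\|A\|$ for all $B$ in \eqref{tri2}. Induction on $\|A\|$ gives $\bM=\zeta(\mathbf U^{\rm ev})$. The first assertion now follows from \eqref{cartan}.

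In particular $\bM$ is an algebra. By \ref{Vbasis}(3), so is $M=\bM\cap\Vn$. By \eqref{cartan}, the elements $\zeta(K^\delta)$ normalize $M$, and $\Vn=\sum_\delta M\zeta(K^\delta)$. Thus $\Vn$ is an algebra. It contains $\zeta(\Un)$ by \ref{zeta}. Consequently the $f^B$ in \eqref{tri2} lie in $P_B\ot U^0$. Repeating the induction over $\sA$ gives $M\subset\zeta(U^+U^-U^0)$, and hence $\Vn\subset\zeta(U^+U^-U^0)$.
\end{proof}

\begin{Thm}\label{main}
For every $n\geq1$ the map $\zeta:\bUn\to\bVn$ is an isomorphism of $\F$-algebras. It restricts to an isomorphism of $\sA$-algebras
\[
\Un\xrightarrow{\ \sim\ }\Vn.
\]
Moreover:

$(1)$ $\Un=U^+U^-U^0$ is free over $\sA$, and $\Un\ot_\sA\F=\bUn$.

$(2)$ An element of $\bUn$ lies in $\Un$ if and only if, for every $r$, the map $\zeta_r$ sends all its homogeneous components into $\Sr$.

$(3)$ $\zeta_r(\Un)=\Sr$ for every $r$.
\end{Thm}
\begin{proof}
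We first show that $\zeta$ is injective. By the defining relations, multiplication maps $\Sh\ot\Sh^{\rm op}\ot\mathbf U^0$ onto $\bUn$. Let $u$ be the image of a nonzero tensor. Let $y$ be a nonzero component of that tensor in $D_\al^{-1}\mathbf P_\al\ot D_\beta^{-1}\mathbf P_\beta\ot\mathbf U^0$, chosen with $\sigma(\al)+\sigma(\beta)$ maximal. Put $A=S_\al+{}^tS_\beta$, and let $(\bi,\bj)$ have type $A+\diag(\mu)$.

By \eqref{entries}, a component indexed by $(\al',\beta')$ contributes to the $(\bi,\bj)$ entry of $\zeta(u)$ only through sequences $\bk\geq\max(\bi,\bj)$ with
\[
\sum_{a=1}^r(k_a-i_a)=\sigma(\al'),\qquad\sum_{a=1}^r(k_a-j_a)=\sigma(\beta').
\]
For $\bk=\max(\bi,\bj)$ these sums are $\sigma(\al)$ and $\sigma(\beta)$. Maximality therefore forces $\bk=\max(\bi,\bj)$ and $(\al',\beta')=(\al,\beta)$. Now $D_\al D_\beta\,y$ is a nonzero element of $\mathbf P_A\ot\mathbf U^0$. By \eqref{entries}, the entry is $(\rho_A(D_\al D_\beta\,y))_\mu$ times a nonzero element of $Q$. By \ref{Vbasis}(2), this is nonzero for some $\mu$. Thus $\zeta(u)\neq0$.

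The two isomorphisms and (1) now follow from \ref{Vbasis} and \ref{algebra}. For (2), note that $\Un$ is graded. Multiplication by some $K^\delta$ reduces the claim to degree zero, where it is \ref{Vbasis}(3). For (3), the component of $A(f,0,\la)$ with $r=\sigma(A)+\sigma(\la)$ is $[A+\diag(\la);f_\la]$, and $f\mapsto f_\la$ maps $P_A\ot L$ onto $P_{A+\diag(\la)}$.
\end{proof}

\begin{Rem}\label{finite}
(1) By \ref{Vbasis}, the intersections of $\Vn$ with $\prod_r\mathcal S(n,r)$ and with $\prod_r\mathcal S_\vartriangle(n,r)$ are $\mathcal V(n)$ and $\mathcal V_\vartriangle(n)$. So we recover the fact that these are algebras. Through the isomorphisms $U(n)\cong\mathcal V(n)$ of \cite{Fu1} and $U_\vartriangle(n)\cong\mathcal V_\vartriangle(n)$ of \cite{DF2} (the latter for $n\geq2$), both Lusztig forms become graded subalgebras of $\Un$. The proof of \ref{Vbasis}(3) shows that they too satisfy \ref{main}(2).

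(2) Homogeneity cannot be dropped from \ref{main}(2). The element $(K_1-1)/(v-1)$ maps into every $\mathcal S(n,r)$, but it does not lie in $\Un$.
\end{Rem}

We now specialize the parameters. Let $\Bbbk$ be a commutative $\sA$-algebra, and let $\varepsilon$ be the image of $v$. Let $U$ be any one of $U(n)$, $U_\vartriangle(n)$ and $\Un$, and let $\mathcal S_r$ be the corresponding Schur algebra of degree $r$. A subscript $\Bbbk$ denotes base change, from $\sZ$ in the first two cases and from $\sA$ in the third. We obtain a homomorphism
\[
\zeta_\Bbbk:U_\Bbbk\longrightarrow\prod_{r\geq0}\mathcal S_{r,\Bbbk}.
\]
Let $\Sigma\subset\sZ$ be the multiplicative set generated by the $v^\ell-1$ with $\ell>0$ odd. Let $\mathfrak t$ be the ideal of elements of $\Bbbk$ killed by some member of $\Sigma$. For $a\in\mathfrak t$ and $1\leq i\leq n$ put
\[
z_i(a)=aK_i-\sum_{t\geq0}a\,\varepsilon^{-t^2}\prod_{s=0}^{t-1}(\varepsilon-\varepsilon^{2s})\,K_i^t\qb{K_i}t\in\sK_\Bbbk.
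\]
The sum is finite. Indeed $v-v^{2s}=-v(v^{2s-1}-1)$, so each member of $\Sigma$ divides $\prod_{s<t}(v-v^{2s})$ for large $t$.

\begin{Thm}\label{ring}
$(1)$ The map $\zeta_\Bbbk$ is injective on each homogeneous component. Hence $\sum_\gamma u_\gamma\mapsto\sum_\gamma\zeta_\Bbbk(u_\gamma)\gamma$ embeds $U_\Bbbk$ in the group algebra of $(\Z/2)^n$ over $\prod_r\mathcal S_{r,\Bbbk}$.

$(2)$ The kernel of $\zeta_\Bbbk$ is generated by the $z_i(a)$ with $a\in\mathfrak t$ and $1\leq i\leq n$. It is zero if and only if $\varepsilon^\ell-1$ is a non-zero-divisor in $\Bbbk$ for every odd $\ell$.

$(3)$ Suppose that $\varepsilon^\ell=1$ for some odd $\ell$. Then the kernel is generated by $K_1^\ell-1,\dots,K_n^\ell-1$. The image is free over $\Bbbk$. A basis is given by the images of those elements of the basis in \ref{Vbasis}$(2)$ that belong to $U$ and satisfy $\delta\equiv\la\pmod2$.
\end{Thm}
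\begin{proof}
Identify $U$ with its realization. Then $U_\Bbbk$ is a direct sum of copies $A\langle f\sK_\Bbbk\rangle$ of $\sK_\Bbbk$, with $f\in\mathfrak B_A$. In the finite and affine cases only $f=1$ occurs. Let $N$ be the ideal of those $c\in\sK_\Bbbk$ with $c(\mu)=0$ for all $\mu\in\Z^n$. By \ref{basis}(1), \ref{Vbasis}(1) and \ref{zero}(3),
\[
\ker\zeta_\Bbbk=\bigoplus_{A,f}A\langle fN\rangle.
\]
Since $\rho_A(N)=N$, formula \eqref{cartan} shows that this equals $U_\Bbbk N$. By \ref{zero}(3), $N$ contains no nonzero homogeneous element. This proves (1).

(2) Let $\sA'=\Sigma^{-1}\sA$. In one variable put
\[
y_t(K)=K^{-\lfloor t/2\rfloor}\prod_{s=0}^{t-1}\frac{Kv^{-s}-1}{v^{s+1}-1},
\]
and put $y_\la=\prod_iy_{\la_i}(K_i)$. We claim that the $y_\la$ form an $\sA'$-basis of $\sK\ot\sA'$.

As in \ref{zero}, the $y_\la$ form an $\F$-basis of the Laurent polynomial ring. For $\mu\in\N^n$, the value $y_\la(\mu)$ is a unit times a product of Gaussian polynomials in $v$. It is zero unless $\mu\geq\la$, and it is a unit if $\mu=\la$. So every element of $\sK$ is an $\sA$-combination of the $y_\la$.

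Conversely, the even and odd parts of $y_t$ take the values $\frac12(y_t(v^m)\pm y_t(-v^m))$ at $K=v^m$. These values lie in $\prod_{s=1}^t(v^s-1)^{-1}\sZ$, because the coefficients of $y_t$ do. At a complex root of unity of even order $d$, the product $\prod_{s=1}^t(v^s-1)$ vanishes to order $\lfloor t/d\rfloor$. The product $\prod_{s=0}^{t-1}(v^{m-s}+1)$ vanishes there to at least that order. So $y_t(-v^m)$ has no pole at such a root, and neither do the two values. Cyclotomic polynomials are monic, and those of odd index are invertible in $\sA'$. Hence both values lie in $\sA'$. The proof of \ref{zero}(2), applied over $\sA'$, puts the even and odd parts of $y_t(K_i)$ in $\sK\ot\sA'$. The claim follows.

By the claim and the triangularity of the values $y_\la(\mu)$, the ideal $N$ is zero whenever the base ring is an $\sA'$-algebra. For general $\Bbbk$, the kernel of $\Bbbk\to\Sigma^{-1}\Bbbk$ is $\mathfrak t$. Since $\sK$ is free, we conclude that $N\subset\mathfrak t\sK_\Bbbk$.

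Let $J$ be the ideal of $\sK_\Bbbk$ generated by the $z_i(a)$. For $m\in\N$ we have the $q$-binomial identity
\[
x^m=\sum_{t\geq0}v^{t(m-t)}\qb mt\prod_{s=0}^{t-1}(x-q^s).
\]
Taking $x=v$ and using \ref{zero}(3), we get $J\subset N$. Each $K_i^t\qb{K_i}t$ has degree zero. So, modulo $J$, the element $aK_i$ with $a\in\mathfrak t$ is a $\mathfrak t$-combination of elements of degree zero. Applying this for $i=1,\dots,n$ in turn, we see that every element of $\mathfrak t\sK_\Bbbk$ is congruent modulo $J$ to one of degree zero. For an element of $N$, the latter lies in $N$ and so is zero. Hence $N=J$. Finally, $z_i(a)$ has the homogeneous component $aK_i$, so $J=0$ if and only if $\mathfrak t=0$.

(3) The elements $K_i^\ell-1$ lie in $N$, and $K_i^\ell$ has degree $\bse_i$. Modulo these elements, every element of $\sK_\Bbbk$ is thus congruent to one of any prescribed degree. So they generate $N$, and each homogeneous component of $\sK_\Bbbk$ maps isomorphically onto $\sK_\Bbbk/N$. For fixed $A$, the elements $K^{\delta-\gamma_A}\qb K\la$ with $\delta\in\{0,1\}^n$ and $\delta\equiv\la$ form a basis of one such component. Now apply \eqref{norm}.
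\end{proof}

\begin{Rem}
(1) Let $\Bbbk$ be a field. Then $\zeta_\Bbbk$ is injective unless $\varepsilon$ has finite odd order. For $U=U(n)$, the description of the kernel in the remaining case is Fu's second theorem in \cite{Fu1}. The range $1\leq i\leq n-1$ printed there should be $1\leq i\leq n$, because $K_n^\ell$ also maps to $1$.

(2) Over general rings other relations occur. For $\Bbbk=\Z/4$ and $\varepsilon=-1$, the kernel is generated by the elements $K_i-1+2K_i\qb{K_i}1$.
\end{Rem}

We finish with a symmetry of $\Un$. For $r\geq1$ put $Y=\pi T_{r-1}\cdots T_1$. The algebra $\Hr$ is generated by $T_1,\dots,T_{r-1}$, $X_1^{\pm1}$ and $Y^{\pm1}$. It has automorphisms $\tau_\pm$ that fix $T_1,\dots,T_{r-1}$ and satisfy
\[
\tau_+:(X_1,Y)\mapsto(X_1,X_1Y),\qquad\tau_-:(X_1,Y)\mapsto(YX_1,Y).
\]
These are Cherednik's automorphisms \cite[\S\S3.2, 3.7]{Ch}, composed with rescalings of $\pi$ and of the $X_a$. They satisfy $\tau_+\tau_-^{-1}\tau_+=\tau_-^{-1}\tau_+\tau_-^{-1}$. So they define an action of the braid group $B_3$, which is a central extension of $SL_2(\Z)$. They fix each $x_\la$, so $B_3$ acts on $\mathcal T$, and by conjugation on $\Sr$. We let it act trivially when $r=0$. Over a field, symmetries of this kind are due to Miki \cite{Mi}; see \cite{SV} for $n=1$.

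\begin{Thm}\label{braid}
The action of $B_3$ on $\prod_r\Sr$ preserves $\Vn$. Hence $B_3$ acts on $\Un$, and on all its specializations, compatibly with the maps $\zeta_r$.
\end{Thm}
\begin{proof}
Let $\tau$ be one of $\tau_\pm^{\pm1}$. It fixes the $\zeta(K_i)$, so by \ref{Vbasis}(3) it suffices to prove that $\tau(\bM)\subset\bM$. Relation (c) expresses $H_{h,m}-q^mH_{h+1,m}$ through the $E$'s, the $F$'s and the $K_i^{\pm2}$. These $n$ linear forms in the $H_{i,m}$ have determinant $1-(pq^n)^m\neq0$. It is therefore enough to show that $\tau\zeta(E_{h,m})$ and $\tau\zeta(F_{h,m})$ lie in $\bM$.

For $0\leq s\leq n$ put
\[
\bM_s=G_1\ot\cdots\ot G_s\ot\Omega\ot G_{s+1}\ot\cdots\ot G_n.
\]
Its elements are families indexed by $\mu\in\N^n$. The $\mu$th member lies in $\Omega^{\ot r}$ with $r=\sigma(\mu)+1$, and the factor $\Omega$ occupies position $a=\mu_1+\cdots+\mu_s+1$. By \ref{split}(2), for $\epsilon=\pm1$, right multiplication by $T_{a-1}^\epsilon\cdots T_1^\epsilon$ maps $\bM_s$ to $\bM_0$, and right multiplication by $T_1^\epsilon\cdots T_{a-1}^\epsilon$ maps $\bM_0$ to $\bM_s$. By \eqref{rot} we have $\bM_0\pi=\bM_n$.

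Thus $X_1^{\pm1}$ and $Y^{\pm1}$ preserve $\bM_0$, and so do their images under $\tau$. Now
\[
X_a=q^{1-a}T_{a-1}\cdots T_1X_1T_1\cdots T_{a-1},\qquad\pi=YT_1^{-1}\cdots T_{r-1}^{-1}.
\]
It follows that $\tau(X_a^{\pm1})$ preserves $\bM_s$, that $\bM_0\tau(\pi)\subset\bM_n$, and that $\bM_n\tau(\pi^{-1})\subset\bM_0$.

The elements $\tau\zeta(E_{h,m})$ and $\tau\zeta(F_{h,m})$ are given by \eqref{EF}, with $\tau$ applied to $X_a$ and $\pi_h$. The family $(x_{\mu+\bse_l})_\mu$ lies in both $\bM_{l-1}$ and $\bM_l$, for $1\leq l\leq n$. By the preceding paragraph, the middle factors in \eqref{EF} carry the first factor into the same space $\bM_s$ as they do without $\tau$. The last factor merges $\Omega$ with an adjacent $G_l$ by the product $*$. By \ref{merge}(3) and \eqref{factor}, the result lies in $\bM$.
\end{proof}

\end{document}
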